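\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[A short proof of a CLT for the fBm]{A short proof of the central
limit theorem for an additive functional of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a martingale proof of the functional central limit theorem of Hu,
Nualart and Xu for the $d$-dimensional fractional Brownian motion with
$\frac1{d+1}<H<\frac1d$. It uses only the first two conditional moments of
the additive functional, and it needs no tightness estimate. One further
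lemma gives the larger range $\frac1{d+2}<H<\frac1d$ of Nualart and Xu.
\end{abstract}

\maketitle

\section{Introduction}

Consider a fractional Brownian motion (fBm) $B=\{B(t),t\ge0\}$ in $\R^d$
whose Hurst index $H$ satisfies $Hd<1$. Its occupation measure has a jointly
continuous density $L_t(x)$, the local time (see \cite{GH}):
\begin{equation}\label{occ}
\int_0^t g(B(s))\,ds=\int_{\R^d}g(x)L_t(x)\,dx .
\end{equation}
By self-similarity, it follows that $n^{Hd-1}\int_0^{nt}f(B(s))\,ds$ converges
in law to $L_t(0)\int f$ whenever $f$ is integrable. When $\int f=0$, a
different normalization is needed. For $0<\beta<2$, let $H_0^\beta$ be the
set of Borel functions $f\colon\R^d\to\R$ such that
$\int|f(x)|(1+|x|^\beta)\,dx<\infty$ and $\int f(x)\,dx=0$, and put
\[
\|f\|_\beta^2=-\int_{\R^{2d}}f(x)f(y)|x-y|^\beta\,dx\,dy .
\]
Our purpose is to give a short proof of the following theorem of Hu, Nualart
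and Xu \cite{HNX}.

\begin{theorem}\label{th}
Let $\frac1{d+1}<H<\frac1d$ and $f\in H_0^{1/H-d}$. As $n\to\infty$,
\[
\Bigl(n^{(Hd-1)/2}\int_0^{nt}f(B(s))\,ds,\ t\ge0\Bigr)\longrightarrow
\Bigl(\sqrt{C_{H,d}}\,\|f\|_{1/H-d}\,W(L_t(0)),\ t\ge0\Bigr)
\]
in law in $C([0,\infty))$. Here $W$ is a standard linear Brownian motion,
independent of $B$, and
\[
C_{H,d}=\frac2{(2\pi)^{d/2}}\int_0^\infty w^{-Hd}
\bigl(1-e^{-1/(2w^{2H})}\bigr)\,dw
=\frac{2^{1-1/(2H)}}{(1-Hd)\pi^{d/2}}\,
\Gamma\Bigl(\frac{Hd+2H-1}{2H}\Bigr).
\]
\end{theorem}

For linear Brownian motion, the corresponding result was obtained with
martingales by Papanicolaou, Stroock and Varadhan \cite{PSV}. The proof in
\cite{HNX} finds the limits of the joint moments of all orders. Nualart and
Xu \cite{NX} shortened the moment estimates by a chaining argument in Fourier
variables and reached $H>\frac1{d+2}$, relying on \cite{HNX} to identify the
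limits of the even moments. Hong, Liu and Xu \cite{HLX} carried that method
over to other self-similar Gaussian processes.

The work closest to ours is that of Jaramillo, Nourdin, Nualart and Peccati
\cite{JNNP}. For $d=1$ they obtain a martingale from the Clark--Ocone formula,
study the explicit expression of its bracket by Fourier analysis, and apply
the asymptotic Knight theorem. This gives convergence of the
finite-dimensional distributions. They also treat $\int f\ne0$ and
$H\le\frac13$, which we do not. Earlier, Jeganathan \cite{Je} proved a
one-dimensional analogue in discrete time, by combining conditional moments on
blocks of macroscopic length with a martingale limit theorem.

Let us outline the argument. By scaling, the process in Theorem \ref{th} has
the law of
\begin{equation}\label{Fn}
F_n(t)=n^{(1+Hd)/2}\int_0^tf(n^HB(s))\,ds,\qquad t\ge0 .
\end{equation}
Conditioning on the past replaces $f$ by its convolution with a Gaussian
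kernel. Since $\int f=0$, the supremum of this convolution is an integrable
function of the time lag. This one fact has two consequences: $F_n$ stays
within a deterministic distance $O(n^{-(1-Hd)/2})$ of a martingale, and the
conditional second moments of its increments converge by dominated
convergence. We never compute the bracket of the martingale. It is an
increasing process, so control of the conditional means of its increments is
enough to make it converge to a multiple of $L_t(0)$. Finally, $L_t(0)$ grows
only on a set of Lebesgue measure zero, and this forces the limiting noise to
be independent of $B$.

The general tools are classical. Martingale approximation goes back to
\cite{Go,PSV}, and smoothing by conditioning is familiar from stochastic
sewing \cite{Le}. Lemma \ref{energy} is the energy inequality \cite{Me}, and
our last step is a case of the asymptotic Knight theorem
\cite[Chapter XIII]{RY}; we include the short proofs of both. The
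simplification comes from Propositions \ref{moments} and \ref{bracket}, which
take the place of the higher moments, the explicit bracket and the tightness
estimates in \cite{HNX,NX,HLX,JNNP}.

Section \ref{prelim} contains three elementary lemmas, and Section
\ref{proof} proves Theorem \ref{th}. The Appendix, which is not needed for
that proof, extends it to $H>\frac1{d+2}$. We fix $T>0$ and write
\[
\gamma=1-Hd,\qquad\beta=\frac1H-d,\qquad
\sigma^2=C_{H,d}\|f\|_\beta^2,\qquad L(t)=L_t(0),\qquad\iota=\sqrt{-1}.
\]
Positive constants that depend only on $H$, $d$, $f$ and $T$ are all denoted
by $c$.

\section{Preliminaries}\label{prelim}

The theorem concerns laws, so we may take $B$ in the form given by
Mandelbrot and Van Ness \cite{MVN}:
\[
B(t)=c_H\int_{-\infty}^t
\bigl[(t-r)^{H-1/2}-(-r)^{H-1/2}\mathbf 1_{\{r<0\}}\bigr]\,dV(r).
\]
Here $V$ is a two-sided standard Brownian motion in $\R^d$, and $c_H$ is
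chosen so that each coordinate of $B$ has covariance
$\frac12(t^{2H}+s^{2H}-|t-s|^{2H})$. Let $\cF_t$ be the completed
$\sigma$-field generated by the increments of $V$ up to time $t$, and let
$\E_t=\E(\,\cdot\,|\cF_t)$. We write $p_v$ for the centered Gaussian density
on $\R^d$ with covariance $vI$.

For $0\le a<s$, the vector $B(s)-\E_aB(s)=c_H\int_a^s(s-r)^{H-1/2}dV(r)$ is
independent of $\cF_a$. Hence, with $\kappa=c_H^2/(2H)$, the conditional
density of $B(s)$ given $\cF_a$ is
\begin{equation}\label{dens}
q_{a,s}(x)=p_{\kappa(s-a)^{2H}}\bigl(x-\E_aB(s)\bigr)\le c\,(s-a)^{-Hd}.
\end{equation}

Besides It\^o's formula, we use two standard theorems of stochastic calculus
\cite[Chapter V]{RY}.
\begin{itemize}
\item \emph{It\^o's representation theorem.} Every $Y\in L^2(\cF_T)$ equals
$\E_0Y+\int_0^T\zeta\cdot dV$ for a predictable $\zeta$ with
$\E\int_0^T|\zeta|^2ds<\infty$. (To allow for $\cF_0$, apply the usual
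statement to the second factor of $Y_0Y_1$, where $Y_0$ is bounded and
$\cF_0$-measurable and $Y_1$ is a bounded function of $V|_{[0,T]}$. Such
products span a dense subspace.)
\item \emph{The Dambis--Dubins--Schwarz theorem.} A continuous martingale $M$
with $M(0)=0$ and $\langle M\rangle_\infty=\infty$ can be written as
$M(t)=\widetilde W(\langle M\rangle_t)$, where $\widetilde W$ is a standard
Brownian motion. For every step function $g$ of compact support,
$\int_0^\infty g\,d\widetilde W=\int_0^\infty g(\langle M\rangle_s)\,dM(s)$.
\end{itemize}

\begin{lemma}\label{energy}
Let $X$ be a continuous, adapted, nondecreasing process on $[a,b]$. Suppose
that $K$ is a constant such that $\E_s[X(b)-X(s)]\le K$ for each
$s\in[a,b]$. Then
\[
\E\bigl[(X(b)-X(a))^2\bigr]\le2K\,\E[X(b)-X(a)]\le2K^2 .
\]
\end{lemma}

\begin{proof}
Along partitions $(s_j)$ of $[a,b]$ whose mesh tends to zero,
\[
(X(b)-X(a))^2=\lim\,2\sum_j\bigl(X(s_j)-X(s_{j-1})\bigr)\bigl(X(b)-X(s_j)\bigr).
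\]
Condition the $j$th term on $\cF_{s_j}$ and apply Fatou's lemma.
\end{proof}

Together with \eqref{dens}, the lemma shows that
\begin{equation}\label{L2}
\E\Bigl[\Bigl(\int_0^T|g(B(s))|\,ds\Bigr)^2\Bigr]\le c\,\|g\|_{L^1}^2,
\qquad g\in L^1(\R^d).
\end{equation}
In particular, $F_n$ is continuous and square integrable, and Fubini's theorem
applies to its first two moments.

The next lemma contains all that we need about the local time.

\begin{lemma}\label{local}
For $0\le a<b\le T$,
\begin{equation}\label{EL}
\E_a[L(b)-L(a)]=\int_a^bq_{a,s}(0)\,ds\le c\,(b-a)^\gamma .
\end{equation}
Moreover, if $\Delta_k$ denotes the increment over $[(k-1)T/N,kT/N]$, then
\begin{equation}\label{sing}
\lim_{N\to\infty}\E\sum_{k=1}^N\Bigl(\frac TN\,\Delta_kL\Bigr)^{1/2}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{occ}, $L(b)-L(a)=\lim_{v\downarrow0}\int_a^bp_v(B(s))\,ds$ almost
surely. By \eqref{L2} the convergence also holds in $L^1(\Omega)$. Now
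$\E_ap_v(B(s))=(p_v*q_{a,s})(0)$ is at most $c(s-a)^{-Hd}$ and tends to
$q_{a,s}(0)$. This gives \eqref{EL}.

The same approximation shows that $\Delta_kL=0$ unless the $k$th interval
contains a zero of $B$. By the Cauchy--Schwarz inequality, the sum in
\eqref{sing} is therefore at most $(\lambda_NL(T))^{1/2}$, where
$\lambda_N\le T$ is the total length of the intervals that contain a zero. The
zero set of $B$ in $[0,T]$ is compact. It has Lebesgue measure zero almost
surely, since $P(B(s)=0)=0$ for $s>0$. Hence $\lambda_N\to0$ almost surely,
and \eqref{sing} follows by dominated convergence.
\end{proof}

The hypotheses on $f$ and $H$ enter through the following two functions of
$u>0$:
\[
\psi(u)=\sup_{x\in\R^d}\bigl|(f*p_{\kappa u^{2H}})(x)\bigr|,\qquad
\rho(u)=\int_{\R^{2d}}f(x)f(y)\,p_{u^{2H}}(y-x)\,dx\,dy .
\]
Note that $\rho(u)=\|f*p_{u^{2H}/2}\|_{L^2}^2\ge0$.

\begin{lemma}\label{kernel}
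Under the assumptions of Theorem \ref{th}, we have
$\int_0^\infty\psi(u)\,du<\infty$ and $2\int_0^\infty\rho(u)\,du=\sigma^2$.
In particular, $\|f\|_\beta^2\ge0$.
\end{lemma}

\begin{proof}
Since $\int f=0$, we have $(f*p_v)(x)=\int f(y)[p_v(x-y)-p_v(x)]\,dy$. The
bounds $p_v\le cv^{-d/2}$ and $|\nabla p_v|\le cv^{-(d+1)/2}$ then give
\begin{equation}\label{psi}
\psi(u)\le c\,u^{-Hd}\int_{\R^d}|f(y)|\bigl(1\wedge|y|u^{-H}\bigr)\,dy .
\end{equation}
Substituting $u=|y|^{1/H}w$, we obtain
\[
\int_0^\infty\psi(u)\,du\le c\int_{\R^d}|f(y)||y|^\beta\,dy
\int_0^\infty w^{-Hd}(1\wedge w^{-H})\,dw,
\]
which is finite because $Hd<1<H(d+1)$.

In the definition of $\rho$ we may likewise subtract $p_{u^{2H}}(0)$ from the
kernel. The substitution $u=|z|^{1/H}w$ gives
\[
2\int_0^\infty\bigl[p_{u^{2H}}(0)-p_{u^{2H}}(z)\bigr]\,du=C_{H,d}|z|^\beta .
\]
The integrand is nonnegative and
$\int|f(x)f(y)||x-y|^\beta\,dx\,dy<\infty$, so Fubini's theorem yields the
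second assertion. The closed form of $C_{H,d}$ follows by integrating by
parts and setting $v=1/(2w^{2H})$: its defining integral equals
$\gamma^{-1}\int_0^\infty(2v)^{-\beta/2}e^{-v}\,dv$.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{proof}

We first study two conditional moments of the process \eqref{Fn}, and then
pass to a martingale. Put $\varepsilon_n=n^{-\gamma/2}$.

\begin{proposition}\label{moments}
For $0\le a<b\le T$,
\begin{gather}
\bigl|\E_a[F_n(b)-F_n(a)]\bigr|\le c\,\varepsilon_n,\label{m1}\\
\E_a\bigl[(F_n(b)-F_n(a))^2\bigr]\le c\,(b-a)^\gamma,\label{m2}\\
\lim_{n\to\infty}\E_a\bigl[(F_n(b)-F_n(a))^2\bigr]
=\sigma^2\,\E_a[L(b)-L(a)]\quad\text{in }L^2(\Omega).\label{m3}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1.} Given $\cF_s$, the vector $n^HB(s+u/n)$ is Gaussian with
covariance $\kappa u^{2H}I$. Therefore
\begin{equation}\label{smooth}
\bigl|\E_sf\bigl(n^HB(s+u/n)\bigr)\bigr|\le\psi(u).
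\end{equation}
Taking $s=a$ and integrating in $u$, we get
\begin{equation}\label{mean}
\bigl|\E_a[F_n(b)-F_n(a)]\bigr|\le n^{-\gamma/2}\int_0^{nT}\psi(u)\,du,
\end{equation}
and \eqref{m1} follows from Lemma \ref{kernel}. For the second moment, write
\begin{equation}\label{square}
\E_a\bigl[(F_n(b)-F_n(a))^2\bigr]=2\int_a^b\int_0^{n(b-s)}J_n(s,u)\,du\,ds,
\end{equation}
where
\[
J_n(s,u)=n^{Hd}\,\E_a\bigl[f(n^HB(s))\,f(n^HB(s+u/n))\bigr].
\]
Conditioning on $\cF_s$ and using \eqref{smooth} and \eqref{dens}, we find
\begin{equation}\label{dom}
|J_n(s,u)|\le\psi(u)\,n^{Hd}\,\E_a|f(n^HB(s))|\le c\,(s-a)^{-Hd}\psi(u).
\end{equation}
This proves \eqref{m2}.

\emph{Step 2.} Fix $s>a$ and $u>0$. We claim that
\begin{equation}\label{Jlim}
J_n(s,u)\longrightarrow q_{a,s}(0)\,\rho(u)\quad\text{in probability}.
\end{equation}
Let $Z_n=n^H(B(s+u/n)-B(s))$, which has density $p_{u^{2H}}$. If $Q_n$ denotes
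the conditional density of $(B(s),Z_n)$ given $\cF_a$, then
\begin{equation}\label{JQ}
J_n(s,u)=\int_{\R^{2d}}f(x)f(y)\,Q_n(n^{-H}x,\,y-x)\,dx\,dy .
\end{equation}
The $d$ coordinates are independent, and for each coordinate $i$,
\begin{align*}
\E\bigl[(\E_aZ_n^i)^2\bigr]
&=c_H^2\int_{n(s-a)}^\infty\bigl[(r+u)^{H-1/2}-r^{H-1/2}\bigr]^2dr
\longrightarrow0,\\
\E\bigl[B^i(s)Z_n^i\bigr]
&=\tfrac12n^H\bigl[(s+u/n)^{2H}-s^{2H}-(u/n)^{2H}\bigr]\longrightarrow0 .
\end{align*}
Indeed, the integrand in the first line is $O(r^{2H-3})$, and the second line
is $O(n^{H-1}+n^{-H})$.

The conditional covariance matrix of the Gaussian vector $(B(s),Z_n)$ is its
covariance matrix minus that of $(\E_aB(s),\E_aZ_n)$. It therefore tends to
the invertible matrix $\operatorname{diag}(\kappa(s-a)^{2H}I,\,u^{2H}I)$. Also
$\E_aZ_n\to0$ in probability. A nondegenerate Gaussian density depends
continuously, in the supremum norm, on its mean and covariance, so
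\begin{equation}\label{Qlim}
\sup_{x,z}\bigl|Q_n(x,z)-q_{a,s}(x)\,p_{u^{2H}}(z)\bigr|\longrightarrow0
\quad\text{in probability}.
\end{equation}
Since $f$ is integrable and $q_{a,s}$ is bounded and continuous, \eqref{JQ}
now gives \eqref{Jlim}.

The bound \eqref{dom} is deterministic, so \eqref{Jlim} holds in
$L^2(\Omega)$ as well. That bound is also integrable on
$(a,b)\times(0,\infty)$. By Minkowski's inequality and dominated convergence,
\eqref{square} tends in $L^2(\Omega)$ to
$2\int_a^bq_{a,s}(0)\,ds\int_0^\infty\rho(u)\,du$. By Lemmas \ref{local} and
\ref{kernel}, this is \eqref{m3}.
\end{proof}

Using the representation theorem, define for $0\le t\le T$
\[
M_n(t)=\E_tF_n(T)-\E_0F_n(T)=\int_0^t\theta_n\cdot dV,\qquad
A_n(t)=\langle M_n\rangle_t=\int_0^t|\theta_n(s)|^2\,ds .
\]
We have $M_n(t)-F_n(t)=\E_t[F_n(T)-F_n(t)]-\E_0F_n(T)$. Apply \eqref{m1} at
rational times. Since both processes are continuous, we obtain
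\begin{equation}\label{close}
\sup_{t\le T}|M_n(t)-F_n(t)|\le c\,\varepsilon_n\quad\text{almost surely}.
\end{equation}

\begin{proposition}\label{bracket}
As $n\to\infty$, we have $A_n(t)\to\sigma^2L(t)$ in $L^2(\Omega)$ for every
$t\in[0,T]$, and $\E\int_0^T|\theta_n(s)|\,ds\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Put $A=\sigma^2L$ and $D_n=A_n-A$. By \eqref{close} and
\eqref{m2}, the quantity $\E_a[A_n(b)-A_n(a)]=\E_a[(M_n(b)-M_n(a))^2]$ differs
from $\E_a[(F_n(b)-F_n(a))^2]$ by at most $c\varepsilon_n$. Proposition
\ref{moments} thus gives, for $0\le a<b\le T$,
\begin{gather}
\E_a[A_n(b)-A_n(a)]\le c\bigl((b-a)^\gamma+\varepsilon_n\bigr),\label{A1}\\
\E_a[D_n(b)-D_n(a)]\longrightarrow0\quad\text{in }L^2(\Omega).\label{A2}
\end{gather}
By \eqref{EL}, $A$ satisfies \eqref{A1} too. Lemma \ref{energy} then shows
that $\E[D_n(t)^2]\le c$ for all $n$ and all $t\le T$.

Now fix $t$, let $t_k=kt/N$, and let $\Delta_k$ denote the increment over
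$[t_{k-1},t_k]$. Then
\[
\E[D_n(t)^2]=\sum_{k=1}^N\E\bigl[(\Delta_kD_n)^2\bigr]
+2\sum_{k=1}^N\E\bigl[D_n(t_{k-1})\,\E_{t_{k-1}}\Delta_kD_n\bigr].
\]
For fixed $N$, the second sum tends to zero by \eqref{A2} and the
Cauchy--Schwarz inequality. In the first sum, use
$(\Delta_kD_n)^2\le(\Delta_kA_n)^2+(\Delta_kA)^2$ and apply Lemma
\ref{energy} on each interval. This bounds it by
\[
c\,(N^{-\gamma}+\varepsilon_n)\sum_{k=1}^N\E[\Delta_kA_n+\Delta_kA]
\le c\,(N^{-\gamma}+\varepsilon_n).
\]
Letting $n\to\infty$ and then $N\to\infty$ proves the first assertion.

\emph{Step 2.} Take $t=T$. The Cauchy--Schwarz inequality on each interval and
Step 1 give
\[
\E\int_0^T|\theta_n(s)|\,ds
\le\E\sum_{k=1}^N\Bigl(\frac TN\,\Delta_kA_n\Bigr)^{1/2}
\ \xrightarrow[n\to\infty]{}\
\sigma\,\E\sum_{k=1}^N\Bigl(\frac TN\,\Delta_kL\Bigr)^{1/2}.
\]
By \eqref{sing}, the last expression tends to zero as $N\to\infty$.
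\end{proof}

\begin{proof}[Proof of Theorem \ref{th}]
Extend $M_n$ and $A_n$ to $[0,\infty)$ by letting $\theta_n(s)$ be a fixed
unit vector for $s>T$. Then $A_n(\infty)=\infty$, so $M_n=W_n\circ A_n$ for a
standard Brownian motion $W_n$. We show that $W_n$ is asymptotically
independent of $\cF_T$.

Let $g$ be a real step function of compact support, and set
\[
\cE_n(t)=\exp\Bigl(\iota\int_0^tg(A_n(s))\,dM_n(s)
+\frac12\int_0^{A_n(t)}g(r)^2\,dr\Bigr).
\]
This is a martingale bounded by $\exp(\frac12\|g\|_{L^2}^2)$. It satisfies
$d\cE_n=\iota\,\cE_n\,g(A_n)\,\theta_n\cdot dV$, and its terminal value is
$\cE_n(\infty)=\exp(\iota\int g\,dW_n+\frac12\|g\|_{L^2}^2)$. Let
$Y=\E_0Y+\int_0^T\zeta\cdot dV$ be bounded and $\cF_T$-measurable. Then
$\E[Y\cE_n(\infty)]=\E[Y\cE_n(T)]$. By It\^o's isometry there is a constant
$c_g$, depending only on $g$, such that for every $R>0$,
\begin{align*}
\bigl|\E[Y\cE_n(\infty)]-\E Y\bigr|
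&\le c_g\,\E\int_0^T|\theta_n||\zeta|\,ds\\
&\le c_gR\,\E\int_0^T|\theta_n|\,ds
+c_g\Bigl(\E A_n(T)\cdot\E\int_0^T|\zeta|^2
\mathbf 1_{\{|\zeta|>R\}}\,ds\Bigr)^{1/2}.
\end{align*}
Let $n\to\infty$, using Proposition \ref{bracket}, and then let $R\to\infty$.
We obtain
\[
\E\Bigl[Y\exp\Bigl(\iota\int_0^\infty g\,dW_n\Bigr)\Bigr]\longrightarrow
\E[Y]\,\exp\bigl(-\tfrac12\|g\|_{L^2}^2\bigr).
\]

Restrict $B$ and $L$ to $[0,T]$. The triples $(W_n,B,L)$ are tight, because
their marginal laws do not depend on $n$. The last display identifies every
limit point, so $(W_n,B,L)\to(W,B,L)$ in law, with $W$ a standard Brownian
motion independent of $(B,L)$.

Since $A_n$ is nondecreasing and $L$ is continuous, Proposition \ref{bracket}
implies that $A_n\to\sigma^2L$ uniformly on $[0,T]$, in probability.
Composition is a continuous map from
$C([0,\infty))\times C([0,T];[0,\infty))$ to $C([0,T])$. Hence
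$M_n=W_n\circ A_n$ converges in law in $C([0,T])$ to $W(\sigma^2L)$, which
has the law of $\sigma W(L)$. By \eqref{close}, $F_n$ has the same limit. As
$T$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}
The restriction $H>\frac1{d+1}$ served only to make $\psi$ integrable in the
proof of Proposition \ref{moments}. The rest of the argument works for any
sequence $\varepsilon_n\to0$ in $(0,1]$, and it is unchanged if
$c\varepsilon_n^2$ is added to the right-hand side of \eqref{m2}. Lemma
\ref{ext} below therefore proves the theorem for all $\frac1{d+2}<H<\frac1d$,
which is the result of \cite{NX}.
\end{remark}

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

Assume now that $\frac1{d+2}<H\le\frac1{d+1}$, that is, $1\le\beta<2$, and let
$f\in H_0^\beta$. The proofs of \eqref{psi} and of the identity
$2\int_0^\infty\rho=\sigma^2$ remain valid. So do those of \eqref{mean},
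\eqref{square}, \eqref{JQ} and \eqref{Qlim}. Put $\alpha=(\beta+2)/4$, so that
$\alpha<1$ and $H\alpha<\gamma<2H\alpha$.

\begin{lemma}\label{ext}
Let $\varepsilon_n=n^{\gamma/2-H\alpha}$. Then \eqref{m1} and \eqref{m3} hold,
and \eqref{m2} holds with right-hand side $c((b-a)^\gamma+\varepsilon_n^2)$.
\end{lemma}

\begin{proof}
By \eqref{psi}, $\psi(u)\le cu^{-Hd-H\alpha}$, so \eqref{m1} follows from
\eqref{mean}.

For $\xi,\eta\in\R^d$, let $w$ be the conditional standard deviation of
$\xi\cdot B(s)+\eta\cdot Z_n$ given $\cF_a$. Conditioning further on $\cF_s$
gives $w\ge\sqrt\kappa\,|\eta|u^H$. The triangle inequality gives
$w\ge\sqrt\kappa\,|\xi|(s-a)^H-|\eta|u^H$. Together these show that the
characteristic function $\varphi_n$ of $Q_n$ satisfies
\begin{equation}\label{char}
|\varphi_n(\xi,\eta)|=e^{-w^2/2}
\le\exp\bigl(-c|\xi|^2(s-a)^{2H}-c|\eta|^2u^{2H}\bigr).
\end{equation}
Let $\hat f(\xi)=\int e^{-\iota\xi\cdot x}f(x)\,dx$. Fourier inversion of
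$Q_n$ in \eqref{JQ} yields
\[
J_n(s,u)=(2\pi)^{-2d}\int_{\R^{2d}}
\hat f(n^{-H}\xi-\eta)\,\hat f(\eta)\,\varphi_n(\xi,\eta)\,d\xi\,d\eta .
\]
As in the first step of the chaining argument of \cite{NX}, replace
$\hat f(n^{-H}\xi-\eta)$ by $\hat f(-\eta)$. The result is
$J_n^0(s,u)=\int f(x)f(y)Q_n(0,y-x)\,dx\,dy$, which tends to
$q_{a,s}(0)\rho(u)$ in probability by \eqref{Qlim}.

Since $\beta\ge1$, the function $\hat f$ is bounded and Lipschitz, hence also
H\"older continuous of order $\alpha$, and $\hat f(0)=0$. Thus \eqref{char}
implies
\begin{align*}
|J_n^0(s,u)|&\le c\,(s-a)^{-Hd}\,u^{-Hd}(1\wedge u^{-2H}),\\
|J_n(s,u)-J_n^0(s,u)|&\le c\,n^{-H\alpha}\bigl((s-a)u\bigr)^{-Hd-H\alpha}.
\end{align*}
The integral of the second bound over $(a,b)\times(0,nT)$ is at most
$cn^{\gamma-2H\alpha}=c\varepsilon_n^2$. The integral of the first bound over
$(a,b)\times(0,\infty)$ is at most $c(b-a)^\gamma$, because $Hd<1<H(d+2)$.
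Inserting these estimates in \eqref{square} gives the stated form of
\eqref{m2}. Dominated convergence, applied to $J_n^0$ as at the end of the
proof of Proposition \ref{moments}, gives \eqref{m3}.
\end{proof}

\end{document}
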